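# Stability and Newton's Law with Infinitely Large New Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze all linear perturbations (tensor, vector, scalar and brane bending) of flat brane junctions that localize gravity in Anti-de-Sitter space. The number $n$ of extra dimensions is arbitrary, the branes may have unequal positive tensions and meet at general angles, and their intersections carry no tension. We show that the 4D mass operator is a sum of squares, so there are no ghosts or tachyons. For orthogonal branes in any dimension, and for every such junction in six dimensions, the graviton is the only massless state. We also find the exact leading correction to Newton's law with all modes included. It falls as $1/r^3$ for every $n$. For $n$ identical orthogonal branes in a bulk of curvature radius $L$, the potential is $-(GMM'/r)(1+2n^2L^2/3r^2+\dots)$.

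---

Extra dimensions need not be compact for gravity to look four-dimensional. A 3-brane in $AdS_5$ binds a massless graviton [1], and in that case the linearized theory is completely understood. It is stable, it has no massless scalar, and it corrects Newton's potential by the factor $1+2L^2/3r^2$ [2].

Arkani-Hamed, Dimopoulos, Dvali and Kaloper extended the mechanism to $n$ infinite dimensions by intersecting $n$ orthogonal branes of codimension one [3]. Junctions with general tensions and angles [4,5], thick junctions [6,7] and intersections with their own tension [8] followed. The evidence for localization in these works comes from perturbations that are transverse and traceless in the 4D sense. In that sector, the correction to Newton's potential for $n=2$ was estimated to fall as $1/r^6$ [8].

For $n\ge2$ this leaves out part of the gravitational field. The bulk graviton also contains $n-1$ vectors and $n(n-1)/2$ scalars, and these mix with the motion of the branes. A tachyon among them would destroy the junction, and a light scalar could spoil 4D gravity. Ref. [3] expected that there are no light moduli, while Ref. [4] stressed that a static junction might be only an extremum of the energy. To our knowledge neither question has been settled. We answer both at the linear level, and then compute the long-distance force.

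There is a reason to expect stability. The tension of each brane is proportional to the jump of a vector, much as the tension of a BPS wall is the jump of a superpotential. Related structures give positivity for single walls [9] and in the scalar-curvature rigidity of polyhedra [10]. We therefore look for a Hamiltonian that is a perfect square. The natural setting is light-cone gauge, which is well developed in $AdS$ [11] and in which the Hamiltonian of 4D gravity is known to be a quadratic form at low orders [12]. The task is to find such a square that survives at the branes and their intersections.

We first describe the backgrounds. Put $N=n+2$. With the usual boundary terms understood, the action is

$$S=\frac1{2\kappa^2}\sum_a\int_a\sqrt{-g}\,\Big(R+\frac{N(N+1)}{L_a^2}\Big)-\sum_{\rm branes}\sigma\int\sqrt{-g_{\rm ind}},\tag{1}$$

where $a$ labels the bulk patches. Let $\mathcal P\subset\mathbb R^n$ be a convex polytope with vertices $k_a$ and with the origin in its interior. We take

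$$ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu+dz^idz^i}{u^2},\qquad u=1+\max_a\,k_a\cdot z .\tag{2}$$

Patch $a$ is the cone on which $k_a$ attains the maximum. The branes correspond to the edges of $\mathcal P$. Their codimension-two intersections, which we call hinges, correspond to its two-dimensional faces.

For any metric $g=u^{-2}\hat g$, the Ricci tensor and the extrinsic curvature of a hypersurface are

$$\begin{aligned}R_{MP}&=\hat R_{MP}+N\frac{\hat\nabla_M\hat\nabla_Pu}{u}+\Big(\frac{\hat\Box u}{u}-(N+1)\frac{(\hat\nabla u)^2}{u^2}\Big)\hat g_{MP},\\ \mathcal K^M{}_P&=u\,\hat{\mathcal K}^M{}_P-\delta^M_P\,\hat n\cdot\partial u .\end{aligned}\tag{3}$$

Let $e$ be the Euclidean unit normal of a brane, and let $[X]$ be the jump of $X$ in the direction $e$. Israel's condition is $[\mathcal K^M{}_P]=-\kappa^2\sigma\,\delta^M_P/N$. Thus (2) is a solution when

$$|k_a|=1/L_a,\qquad [k]=s\,e,\qquad \kappa^2\sigma=Ns>0 .\tag{4}$$

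Conversely, positive tensions force a piecewise linear $u$ to be convex. For $n=2$ these are the junctions of [4], and polytopes are also familiar from non-gravitating junctions [13]. The solution of [3] is the cube $k_a=k(\pm1,\dots,\pm1)$ with $k=1/(\sqrt nL)$.

The region $u\le2$ is the polar polytope $\mathcal P^\circ$, and the region $u\le1+t$ is $t\mathcal P^\circ$. Hence the 4D Newton constant is given by

$$8\pi G=\frac{\kappa^2}{Z},\qquad Z=\int d^nz\,u^{-N}=\frac{{\rm vol}\,\mathcal P^\circ}{n+1}.\tag{5}$$

Now write $\hat g=\eta+H$ in coordinates in which the branes do not move. We assume the following boundary conditions, which express that no further dynamics resides on the intersections.

- In each patch, $H$ is smooth up to the branes and $C^1$ up to the hinges. Its second derivatives may diverge at a hinge, as an inverse power of the distance with exponent below $1/2$.
- At a hinge the branes stay attached, there is no deficit angle, and the tensions balance.
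- At loci of codimension three or more, and at infinity, we use the standard finite-energy condition [14]. The perturbation is a limit, in the energy norm found below, of regular configurations that vanish there.

Consider a mode $e^{ip\cdot x}$ with $p\neq0$, real spatial momentum along $x^3$, and possibly complex frequency. Choose null coordinates $x^\pm$ with $\eta_{+-}=1$ and $p_-\ne0$. Then $\partial_-$ is invertible and $2\partial_+\partial_-=m^2$ is the 4D mass squared. The $N$ transverse directions carry indices $I,J,K$. They consist of $\alpha,\beta=1,2$, on which nothing depends, and the $z^i$.

Put $w=\nabla u/u$, so that $\partial_Iw_J=-w_Iw_J$ inside a patch. In each patch separately we pass to

$$h_{MP}=H_{MP}+\partial_M\xi_P+\partial_P\xi_M-2\,w\cdot\xi\,\eta_{MP},\tag{6}$$

and set $h_{-M}=0$ by choosing

$$\partial_-\xi_-=-\tfrac12H_{--},\qquad \partial_-\xi_I=-H_{-I}-\partial_I\xi_-,\qquad \partial_-\xi_+=2w\cdot\xi-H_{+-}-\partial_+\xi_- .\tag{7}$$

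By (3), the linearized bulk equations are

$$\hat R_{MP}-Nw_I\Gamma^I_{MP}+\eta_{MP}\big((N+1)w_Iw_Jh_{IJ}-w_I\eta^{ST}\Gamma^I_{ST}\big)=0,\tag{8}$$

where $\hat R$ and $\Gamma$ are the flat-space linearized Ricci tensor and connection of $h$. Define

$$\begin{gathered}v_I=h_{IJ}w_J,\qquad d_I=\partial_Jh_{IJ},\qquad D_I=d_I-(N-1)v_I,\\ C_{IJK}=\partial_Ih_{JK}-\partial_Jh_{IK}-\frac{\delta_{IK}d_J-\delta_{JK}d_I}{N-1}.\end{gathered}\tag{9}$$

The $(--)$ equation gives $h_{II}=0$, so $C$ is traceless on every pair of indices. The $(-I)$ equation gives $\partial^Mh_{MI}=Nv_I$, that is,

$$\partial_-h_{+I}=v_I-D_I .\tag{10}$$

The $(-+)$ equation determines $h_{++}$. All the physical information is therefore in $h_{IJ}$, and the $(IJ)$ equation reads

$$m^2h_{IJ}=-\nabla^2h_{IJ}+Nw\cdot\nabla h_{IJ}-N(w_Iv_J+w_Jv_I)+2\delta_{IJ}\,w\cdot v .\tag{11}$$

The terms without derivatives are attractive, so positivity is not evident. However, with $c=N/(N-1)$, eqn. (11) can be written as

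$$m^2h_{JK}\doteq-(\partial_I-Nw_I)C_{IJK}-c\,(\partial_J-w_J)D_K,\tag{12}$$

where $\doteq$ means equality of the symmetric traceless parts. To verify this, substitute

$$\begin{aligned}\partial_IC_{IJK}&\doteq\nabla^2h_{JK}-c\,\partial_Jd_K,\\ w_IC_{IJK}&\doteq w\cdot\nabla h_{JK}-\partial_Jv_K-w_Jv_K-\frac{w_Jd_K}{N-1}.\end{aligned}$$

The terms containing $d$ or $\partial v$ cancel, and $w_Jv_K$ is left with coefficient $-2N$, as required.

We turn to the branes. Let $\perp$ denote the component along $e$, and let $A,B$ run over the $N-1$ transverse directions tangent to the brane. In the new coordinates the brane is displaced by $\phi=-\xi_\perp$, and its two sides are shifted tangentially by $\zeta=-[\xi]$. For tangent indices $M,P$, continuity of the induced metric requires

$$[h_{MP}-2w_\perp\phi\,\eta_{MP}]+\partial_M\zeta_P+\partial_P\zeta_M-2w_A\zeta_A\eta_{MP}=0 .\tag{13}$$

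Israel's condition requires continuity of

$$\frac{\eta_{MS}\,\delta\mathcal K^S{}_P}{u}=-\partial_M\partial_P\phi-\Gamma^\perp_{MP}+\eta_{MP}\Big(\tfrac12w_\perp h_{\perp\perp}+w_A(\partial_A\phi+h_{\perp A})\Big).\tag{14}$$

No reflection symmetry is assumed. The $(--)$ and $(-A)$ components of these two conditions give $\zeta_-=\zeta_A=0$ and $[\phi]=[h_{\perp A}]=0$. The $(-+)$ and $(AB)$ components of (13), together with tracelessness, then give

$$\partial_-\zeta_+=f,\qquad [h_{IJ}]=f\,(\delta_{IJ}-Ne_Ie_J),\qquad f\equiv 2s\phi/u .\tag{15}$$

Next use (10) in the $(-+)$ component of (14) and in the $(+A)$ component of (13). This gives

$$[D_\perp]=0,\qquad [D_A]=\partial_Af+[v_A]=\frac su\,\theta_A,\qquad \theta_A\equiv2\partial_A\phi+h_{\perp A}.\tag{16}$$

The $(AB)$ component of (14) shows that $[\partial_\perp h_{AB}]\propto\delta_{AB}$.

We also need an equation for $\phi$. By the Gauss equation, the intrinsic scalar curvature of the brane changes by $-2Nk_\perp\delta\mathcal K$, where $\mathcal K$ is the trace. Both this change and $\delta\mathcal K$ are continuous, whereas $k_\perp$ jumps. Hence $\delta\mathcal K=0$. The trace of $\Gamma^\perp_{MP}$ over tangent indices is $Nv_\perp-\frac12(d_\perp-\partial_Ah_{\perp A})$, so the trace of (14) becomes

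$$2m^2\phi=D_\perp-\big(\partial_A-(N+1)w_A\big)\theta_A .\tag{17}$$

Eqns. (12) and (17) define a mass operator $\mathcal M$ on pairs $\Phi=(h_{IJ},\phi)$.

We can now find the energy. Take a second pair $\Phi'$ obeying the same junction conditions. Multiply (12) by $u^{-N}h'_{JK}$ and integrate by parts in every patch. (The operator is real, so we may use real fields here.) The bulk integrand becomes $u^{-N}(\frac12C'\cdot C+c\,D'\cdot D)$, and each brane contributes

$$\int u^{-N}\Big[h'_{AB}C_{\perp AB}+h'_{\perp A}(C_{\perp A\perp}+cD_A)+c\,h'_{\perp\perp}D_\perp\Big].\tag{18}$$

The first term has no jump. Indeed $C_{\perp AB}$ is traceless, while its own jump and that of $h'_{AB}$ are both proportional to $\delta_{AB}$. For the second term, tracelessness gives

$$C_{\perp A\perp}=-C_{BAB}=\partial_Ah_{BB}-\partial_Bh_{AB}+\frac{N-2}{N-1}\,d_A .$$

By (15) and (16) its jump is $(N-2)c\,[D_A]$, so that $[C_{\perp A\perp}+cD_A]=Ns\theta_A/u$. The third term gives $-Nf'D_\perp$. Therefore (18) equals

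$$Ns\int u^{-N-1}\big(h'_{\perp A}\theta_A-2\phi'D_\perp\big)=Ns\int u^{-N-1}\big(\theta'_A\theta_A-4m^2\phi'\phi\big)+\text{hinge terms},\tag{19}$$

where we eliminated $D_\perp$ with (17) and integrated by parts along the brane.

Two kinds of term could arise at a hinge. The first is the bulk surface term on a thin tube around it. By (6), (7) and (10), $h$ and $D$ contain at most two derivatives of $H$. So does $C$, because the third derivatives of $\xi_-$ cancel in the curl. The tube term therefore vanishes with the radius of the tube.

The second comes from (19). It is proportional to $\sum s\,\phi'\theta_\tau$, summed over the branes at the hinge. Here $\tau$ points away from the hinge along each brane, and we orient every $e$ counterclockwise. We found above that $\xi_I$ is continuous across the branes, so $\phi'=-e\cdot\xi'$ with a single vector $\xi'$. Moreover

$$\theta_\tau=H_{\perp\tau}+(\partial_\perp\xi_\tau-\partial_\tau\xi_\perp).$$

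By (7), the curl in parentheses involves only first derivatives of $H$. It therefore has the same limit on the two branes bounding a patch. The opening angle of that patch changes by half the difference of $H_{\perp\tau}$ between these branes, which is thus half the difference of $\theta_\tau$. Each brane is then rotated by $\theta_\tau/2$, up to a common rotation. The balance of tensions, $\sum s\tau=0$, linearizes to $\sum s\,\theta_\tau e=0$, and the second hinge term vanishes as well.

We have arrived at our main identity. With the positive norm

$$\|\Phi\|^2=\int d^nz\,u^{-N}|h_{IJ}|^2+4\kappa^2\sum_{\rm branes}\sigma\int u^{-N-1}|\phi|^2,\tag{20}$$

the mass operator is symmetric, and

$$\boxed{\;Q\equiv\langle\Phi,\mathcal M\Phi\rangle=\int d^nz\,u^{-N}\Big(\tfrac12|C|^2+\tfrac{N}{N-1}|D|^2\Big)+\kappa^2\sum_{\rm branes}\sigma\int u^{-N-1}|\theta|^2 .\;}\tag{21}$$

The squared energy norm is $\|\Phi\|^2+Q$. Our finite-energy condition selects the Friedrichs extension of $\mathcal M$, which is self-adjoint and non-negative. Thus $m^2$ is real and non-negative, and no mode grows exponentially in time.

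To exclude ghosts, place an arbitrary traceless source $T_{IJ}$ inside a patch. Set $T_{-M}=0$ and fix $T_{+I}$ and $T_{++}$ by conservation. The constraints and junction conditions are unchanged, and the field equation becomes $(\mathcal M-m^2)\Phi=2\kappa^2T$. The exchange amplitude is proportional to $\langle T,(\mathcal M-m^2)^{-1}T\rangle$, so every residue has the same sign as that of the graviton. Every mode couples to some such source, since $h_{IJ}=0$ implies $\phi=0$ by (15). *All the junctions (2) are therefore free of tachyons and ghosts.*

The same identity determines the massless states. They satisfy $C=D=\theta=0$, so in each patch

$$\partial_Ih_{JK}-\partial_Jh_{IK}=\delta_{IK}v_J-\delta_{JK}v_I .\tag{22}$$

We separate them by helicity in the $(x^1,x^2)$ plane. For helicity two, (22) and (15) make the traceless part of $h_{\alpha\beta}$ constant everywhere. This is the 4D graviton.

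For helicity one, (22) gives $\partial_ih_{\alpha j}=\delta_{ij}v_\alpha$. If $n\ge2$, this implies $h_{\alpha j}=\lambda z_j+b_j$, with the same constants in all patches by continuity. The condition $v_\alpha=\lambda$ then reads $b\cdot k_a=\lambda$ for all $a$. The vertices of $\mathcal P$ do not lie in a hyperplane, so $b=0$ and $\lambda=0$. If $n=1$, then $h_{\alpha z}\propto u$ on each side, and $\theta_\alpha=0$ makes it vanish. There are no massless vectors.

For helicity zero, write $h_{\alpha\beta}=\psi\delta_{\alpha\beta}$ and $h_{ij}=\psi\delta_{ij}+Y_{ij}$, so that $Y_{ii}=-N\psi$. Eqn. (22) says that $v=-\nabla\psi$ and that $Y$ is curl-free in each patch. Only $Y_{\perp\perp}$ jumps, so $Y$ is curl-free as a distribution on $\mathbb R^n$, and $Y_{ij}=\partial_i\partial_j\chi$. Integrating $v=-\nabla\psi$ gives one constant $\gamma_a$ per patch:

$$u\psi+k_a\cdot\nabla\chi=\gamma_a,\qquad\text{or}\qquad \mathcal H\chi=\frac{N\gamma_a}{u},\qquad \mathcal H\equiv-u^N\nabla\cdot u^{-N}\nabla .\tag{23}$$

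Elliptic regularity makes $\chi$ continuously differentiable. Since $[\psi]=f$, we get $[\gamma]=s(2\phi+\partial_\perp\chi)$. At a hinge this is $[\gamma]=[k]\cdot(\nabla\chi-2\xi)$, with the same vector in parentheses for every brane. Hence $\gamma_a$ is an affine function of $k_a$ on each two-dimensional face of $\mathcal P$.

The matching conditions used here persist in the finite-energy limit. The energy norm controls the gradients of $h_{\alpha\beta}$ and $h_{\alpha j}$ in each patch, and the curl of $Y$. Attachment says that $\sum\lambda\phi=0$ at a hinge whenever numbers $\lambda$, one per brane, obey $\sum\lambda e=0$. Smear this relation with a test function. Stokes' theorem expresses it through brane integrals of $\phi$ and $\theta$, and bulk integrals of $Y$ and its curl against the piecewise constant vector with jumps $\lambda e$. All of these are continuous in the energy norm.

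Suppose that $\gamma_a$ is affine on all of $\mathcal P$. We claim that the mode vanishes. Adding a linear function to $\chi$, we may take $\gamma_a=\gamma_0$ for all $a$. Let $\rho=|z|$. At large $\rho$, the measure $u^{-N}d^nz$ is comparable to $\rho^{-3}d\rho\,d\omega$, where $d\omega$ is the solid angle. We use Hardy's inequality

$$\int_1^\infty\rho^{-\beta-2}|g|^2d\rho\le{\rm const}\Big(|g(1)|^2+\int_1^\infty\rho^{-\beta}|g'|^2d\rho\Big),\qquad\beta>0 .\tag{24}$$

With normalizability, it shows that $\rho^{-5}|\nabla\chi|^2$ and $\rho^{-7}|\chi|^2$ are integrable at infinity against $d\rho\,d\omega$. The first bound makes the flux of $u^{-N}\nabla\chi$ tend to zero along a sequence of large spheres. Integrating (23) then gives $\gamma_0=0$. The second bound, with the interior estimate for $\mathcal H\chi=0$ on annuli, gives $\chi=o(\rho^3)$.

Since $z\cdot\nabla u=u-1$, the operator $\mathcal H$ acts on functions of $\rho$ alone as

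$$\mathcal H=-\partial_\rho^2+\Big(3-\frac Nu\Big)\frac1\rho\,\partial_\rho .\tag{25}$$

Thus $\mathcal H\rho^3=3\rho(1-N/u)$ is positive outside a large ball. Apply the maximum principle to $\chi-\epsilon\rho^3$ there and let $\epsilon\to0$. It follows that $\chi$ attains a global maximum, so $\chi$ is constant. Then $\Phi=0$, as claimed.

The number of massless scalars is therefore at most the dimension of the space of vertex functions that are affine on each two-dimensional face, modulo globally affine functions. This dimension is zero when $\mathcal P$ is simple, meaning that exactly $n$ edges meet at each vertex. To see this, subtract an affine function so that $\gamma$ vanishes at a vertex $a$ and at its $n$ neighbours. If $b$ is one of these, any other neighbour of $b$ shares a two-dimensional face with $a$. That face contains $a$ and two of its neighbours, so $\gamma$ vanishes on it. Repeating the argument from $b$ reaches every vertex.

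Cubes, simplices and all polygons are simple. *For the orthogonal intersections of [3] with any $n$, and for every junction (2) with $n=2$, the 4D graviton is the only massless state.*

We now compute the force between two masses. A point source of high codimension is singular in general relativity, so we give the matter a thickness. Let $j(u)$ be any smooth profile on $u\geq1$ with bounded support and $\int j\,d^nz=1$. The matter couples through $\frac12\int\mathcal T^{MP}H_{MP}\,d^4x\,d^nz$, with

$$\mathcal T^{\mu\nu}=t^{\mu\nu}(x)\,j(u),\qquad \mathcal T^{\mu i}=0,\qquad \mathcal T^{ik}=t^\mu{}_\mu\,q(u)\,\delta^{ik},\qquad q=u^{-n}\int_u^\infty y^{n-1}j(y)\,dy .\tag{26}$$

Here $t^{\mu\nu}$ is a conserved 4D stress tensor. The internal stress $q$ holds the matter at the intersection. It obeys $uq'+nq+j=0$, which is the conservation law $\partial_M\mathcal T^{MP}+w^P\mathcal T^M{}_M=0$ required by (6).

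The massive modes fall into 4D representations of spin two, one and zero. Spin one does not couple to (26). The spin-two wavefunctions are the eigenfunctions of $\mathcal H$, and their polarization sum gives the familiar factor $4/3$ relative to the massless graviton [2]. Hence

$$U(r)=-\frac{GMM'}{r}\Big(1+\frac43Z\int_{m>0}d\varrho_2\,e^{-mr}+\int d\varrho_0\,e^{-mr}\Big).\tag{27}$$

Here $\varrho_2$ is the spectral measure of $\mathcal H$ in the state $u^Nj$ of $L^2(u^{-N}d^nz)$. Up to normalization, $\varrho_0$ is the corresponding measure for the scalars. We have shown no gap for the scalars, so we must check whether they compete with spin two.

A massive scalar mode can be brought, patch by patch, to the form $h_{\mu\nu}=\psi\eta_{\mu\nu}$, $h_{\mu i}=0$. Light-cone gauge is then reached with $\partial_-\xi_+=-\psi$, which gives $\partial_-h_{+i}=-\partial_i\psi$. By (10), scalar modes therefore obey

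$$D=v+\nabla\psi .\tag{28}$$

This also holds for any massless scalar, for which both sides vanish. Since $h_{ii}=-2\psi$, the coupling to (26) is $\frac12t^\mu{}_\mu J$, where $J=\int(j-2q)\psi\,d^nz$.

For a function $a(u)$, integration by parts gives

$$\int d^nz\,u^{-N}z\cdot\big(aD+(ua'-a)(v+\nabla\psi)\big)=-\int d^nz\,u^{-N}\psi\,\mathcal La,\tag{29}$$

$$\mathcal La=u(u-1)a''+(N-2u)a'-Na/u .$$

The terms in $z\cdot v$ cancel. There are no brane terms, because $z$ is tangent to every brane and $[h_{\perp A}]=0$.

The equation $\mathcal La=0$ has regular singular points at $u=1$ and $u=\infty$. At infinity one solution grows as $u^3$, and the other is a power series in $1/u$. With $W=(u-1)^nu^{-N}$, the equation reads

$$(Wa')'=\frac{NWa}{u^2(u-1)} .$$

For the solution regular at $u=1$ with $a(1)=1$, this makes $Wa'$ positive and increasing, so that solution grows as $u^3$. Now take any solution of $\mathcal La=-u^N(j-2q)$ regular at $u=1$. By subtracting a multiple of the growing homogeneous solution, we can make $a$ bounded, with $a'=O(u^{-2})$.

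For this $a$, a cutoff at $\rho\sim R$ in (29) produces an error at most ${\rm const}\,\|\Phi\|(\int_{\rho>R}u^{-N})^{1/2}$, which tends to zero. Using (28), the boundedness of $ua'z$, and (21), we obtain for every scalar wave packet

$$J=\int d^nz\,u^{-N}\,ua'\,z\cdot D,\qquad |J|^2\le{\rm const}\cdot Q .\tag{30}$$

By the spectral theorem, $\varrho_0$ has no weight at $m=0$, and $\int d\varrho_0/m^2$ is finite. Dominated convergence now gives

$$r^2\int d\varrho_0\,e^{-mr}=\int\frac{d\varrho_0}{m^2}\,(mr)^2e^{-mr}\longrightarrow0\qquad(r\to\infty).\tag{31}$$

Scalar exchange is thus smaller than $1/r^3$ for every $\mathcal P$, simple or not.

It remains to find $\varrho_2$ at small mass. We do not need to separate variables, because (25) supplies an accurate trial function. Let $F(x)=\frac12x^2K_2(x)$ with $x=p\rho$, where $p>0$ is now a Euclidean momentum. Since $F''-3F'/x=F$ and $F'=-\frac12x^2K_1$, we have exactly

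$$(\mathcal H+p^2)F=p^2S_p,\qquad S_p=\frac{N}{2u}\,xK_1(x).\tag{32}$$

As $p\to0$, the integral $Z_p=\int u^{-N}S_p\,d^nz$ tends to $\frac N2\int u^{-N-1}d^nz=Z$. Write

$$g_p\equiv(\mathcal H+p^2)^{-1}u^Nj=\frac{F}{Z_p\,p^2}+(\mathcal H+p^2)^{-1}R_p,\qquad R_p=u^Nj-\frac{S_p}{Z_p}.\tag{33}$$

The remainder $R_p$ is orthogonal to the constants, and $uR_p$ converges in norm as $p\to0$, by dominated convergence. Eqn. (24) and the Poincaré inequality on the unit ball give

$$\|(g-\bar g)/u\|^2\le{\rm const}\,\langle g,\mathcal Hg\rangle,$$

where $\bar g$ is the average of $g$ over that ball. By duality, $\|\mathcal H^{-1/2}R\|\le{\rm const}\,\|uR\|$ for any $R$ orthogonal to the constants. So $\mathcal H^{-1/2}R_p$ converges. The operators $p\,\mathcal H^{1/2}(\mathcal H+p^2)^{-1}$ are bounded by $1/2$ and tend strongly to zero. The last term of $g_p$ in (33) therefore has norm $o(1/p)$.

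In the first term, changing variables from $\rho$ to $x$ and using monotone convergence gives

$$\frac{\|1-F\|^2}{p^2}\to\mathcal A\int_0^\infty\frac{(1-F)^2}{x^3}\,dx=\frac{\mathcal A}{8},\qquad \mathcal A=\int\frac{d\omega}{(\max_ak_a\cdot\omega)^N}=N\int_{\mathcal P^\circ}|z|^2d^nz .\tag{34}$$

The value $1/8$ follows by expanding at small $\epsilon$ the exact expression

$$\int_\epsilon^\infty\frac{(1-F)^2}{x^3}\,dx=\frac1{2\epsilon^2}-\frac{K_1(\epsilon)}{\epsilon}+\frac{\epsilon^2}{8}\big(K_1(\epsilon)K_3(\epsilon)-K_2(\epsilon)^2\big).$$

The overlap of $1-F$ with the zero mode is $O(p^2\log p)$, which is negligible next to its norm. Projecting the zero mode out of $g_p$, we conclude that

$$\int_{m>0}\frac{d\varrho_2}{(m^2+p^2)^2}\sim\frac{\mathcal A}{8Z^2p^2}\qquad(p\to0).\tag{35}$$

We now apply Karamata's Tauberian theorem for Stieltjes transforms [15]. For a finite positive measure on $\lambda>0$, it states that $\int d\varrho(\lambda)/(\lambda+t)^2\sim b/t$ as $t\to0$ implies $\varrho((0,\lambda])\sim b\lambda$ as $\lambda\to0$. The continuum weight below mass $m$ is therefore asymptotic to $\mathcal Am^2/8Z^2$, and $\int_{m>0}d\varrho_2\,e^{-mr}\sim\mathcal A/4Z^2r^2$. Together with (5), (27) and (31), this gives

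$$\boxed{\;U(r)=-\frac{GMM'}{r}\Big(1+\frac{2\ell^2}{3r^2}+o(r^{-2})\Big),\qquad \ell^2=\frac{(n+1)(n+2)}{2}\,\big\langle|z|^2\big\rangle_{\mathcal P^\circ},\;}\tag{36}$$

where the average is taken uniformly over $\mathcal P^\circ$. The profile of the source enters only the remainder. The volume of $\mathcal P^\circ$ fixes Newton's constant, and its moment of inertia fixes the first correction.

For the solution of [3], $\mathcal P^\circ$ is the region $\sum_i|z^i|\le1/k$. On it each $(z^i)^2$ averages to $2/((n+1)(n+2)k^2)$. Hence $\ell^2=n/k^2$, or

$$\ell=nL .\tag{37}$$

For $n=1$ this reproduces the result of Garriga and Tanaka [2], including the coefficient. For $n=2$ the relative correction is $8L^2/3r^2$, so we disagree with the $1/r^6$ estimate of [8]. The hinge tension allowed there cannot account for the difference. Eqns. (32)–(35) use only that the transverse space is a flat cone on which $u-1$ is positive and homogeneous of degree one, so the spin-two tail is $1/r^3$ in that case too.

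The power has a simple origin. The radial measure is $\rho^{-3}d\rho$ for every $n$, as in $AdS_5$. This makes quantitative the picture of an intersection as a compact space fibered over one holographic direction [16], and $1/r^3$ is the correction expected from a 4D conformal field theory [17].

To summarize, flat junctions of positive-tension branes with tensionless intersections are linearly stable in any number of infinite extra dimensions. They have no massless vectors. They have no massless scalars when $\mathcal P$ is simple, which includes the original orthogonal model. With all modes included, matter at the intersection obeys Newton's law with the correction (36).

Several questions remain open. For polytopes that are not simple, we have bounded the number of massless scalars and shown that they decouple from (26), but we have not constructed them. We have not proved stability when the hinges carry tension or the intersection is curved. Reconnection of the branes depends on microphysics absent from (1) and is outside our analysis. Finally, the form of (21) suggests a nonlinear positive-energy theorem for these junctions, which the spinor methods of [9,10] may be able to supply.
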